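\documentclass[a4paper,12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,mathrsfs,mathtools}
\usepackage[a4paper,centering]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\newcommand{\e}{\mathrm{e}}
\newcommand{\im}{\mathrm{i}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Es}{\mathscr{E}}
\newcommand{\Gs}{\mathscr{G}}
\newcommand{\Torus}{{\mathbb{T}_2}}
\newcommand{\TV}{d_{\mathrm{TV}}}
\newcommand{\scalar}[1]{\langle #1 \rangle}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[Limit theorems for generalized point vortices]
  {A short proof of the limit theorems for point vortices
   of generalized Euler equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
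\begin{abstract}
  We give an elementary proof of the theorems of Geldhauser and
  Romito (propagation of chaos, law of large numbers, central limit
  theorem) for regularized point vortices of the generalized SQG
  equations at positive temperature. The proof consists in
  integrating out a single vortex, and needs no asymptotics of the
  partition function. It allows the regularization parameter to
  vanish as a power of the number of vortices, rather than as a
  power of its logarithm.
\end{abstract}
\maketitle

\section{Introduction}

This paper is about the equilibrium statistics of $N$ point vortices
for the equations
\begin{equation}\label{e:sqg}
  \partial_t\theta+u\cdot\nabla\theta=0,
  \qquad u=\nabla^\perp(-\Delta)^{-\frac m2}\theta,
\end{equation}
on the two dimensional torus, with $m<2$. The surface
quasi-geostrophic (SQG) equation is the case $m=1$, and the Euler
equation is the excluded endpoint $m=2$.

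The interaction between vortices is too singular for a Gibbs measure
to exist in general. Geldhauser and Romito \cite{GelRom2018}
therefore smooth it by the heat semigroup at time $\epsilon$, and let
$\epsilon\to0$ together with $N\to\infty$. At positive temperature,
and for $\epsilon\geq C(\log N)^{-2/(2-m)}$, they prove propagation
of chaos, a law of large numbers and a central limit theorem.

Our aim is a short proof of these three results. We take one vortex
out of the system and look at the potential $h$ that the others exert
on it. Jensen's inequality and the positivity of the interaction show
that $h$ is uniformly small. The removed vortex is then almost
independent of the others, which gives the first two results. For
the third, we expand the Boltzmann factor of the removed vortex to
first order. With the right choice of an auxiliary function the terms
of order zero and one cancel exactly. What is left is the differential
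equation of a Gaussian characteristic function, up to a Taylor
remainder.

The argument treats square integrable test functions directly, and
it only asks that $\epsilon\gg N^{-1/(4-2m)}$. For $0\leq m<2$ a few
more lines lower this to $\epsilon\gg N^{-1/(2-m)}$.
\bigskip

Section~\ref{s:model} describes the model, the earlier work and the
origin of the ideas we use. The theorems are stated in
Section~\ref{s:main} and proved in Section~\ref{s:proofs}.

A few notations are used throughout. The torus is $\Torus$ and $\ell$
is its Lebesgue probability measure. We write $\mu(F)$ or
$\scalar{F,\mu}$ for $\int F\,d\mu$, and
$\TV(\mu,\mu')=\sup_A|\mu(A)-\mu'(A)|$. We fix a real orthonormal
basis $(e_k)_{k\geq1}$ of the mean zero functions in $L^2(\ell)$, with
$-\Delta e_k=\lambda_ke_k$ and $0<\lambda_1\leq\lambda_2\leq\dots$.
Recall that $\lambda_k/k$ is bounded above and away from zero.

\section{The model}\label{s:model}

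\subsection{The regularized system}

A point vortex is a pair $z=(\gamma,x)$ of an intensity and a
position. Vortices for \eqref{e:sqg} interact through the Green
function $G_m$ of $(-\Delta)^{m/2}$. As in \cite{GelRom2018}, we
replace $G_m$ by the smooth, translation invariant kernel
\[
  G_{m,\epsilon}(x,y)=\sum_{k\geq1}g_k^\epsilon e_k(x)e_k(y),
  \qquad g_k^\epsilon=\lambda_k^{-\frac m2}\e^{-\epsilon\lambda_k},
  \qquad 0<\epsilon\leq1.
\]
The prior law of the intensities is a probability measure $\nu$ with
compact support $K_\nu\subset[-M,M]$. We set
\[
  \pi=\nu\otimes\ell,\qquad \Gamma=\nu(\gamma^2),
\]
and write $\|\cdot\|$ for the norm of $L^2(\pi)$. The Gibbs measure of
$N$ vortices at inverse temperature $\beta>0$ is the probability
measure on $(K_\nu\times\Torus)^N$
\begin{equation}\label{e:gibbs}
  \mu_{\beta,\epsilon}^N
    =\frac1{Z_{\beta,\epsilon}^N}
     \exp\Bigl(-\frac\beta N\sum_{i<j}
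       \gamma_i\gamma_jG_{m,\epsilon}(x_i,x_j)\Bigr)\pi^{\otimes N}.
\end{equation}
It is exchangeable and has a bounded density.

\subsection{Earlier work}

The mean field theory of Euler vortices is developed in
\cite{CagLioMarPul1992}, and their fluctuations are studied in
\cite{BenPicPul1987,BodGui1999,GroRom2020}; see \cite{Gro2026} for
small negative $\beta$. For regular interactions, Gaussian
fluctuations follow from Laplace's method \cite{BenBru1990}.

The proof in \cite{GelRom2018}, the work closest to ours, adapts an
idea of \cite{BenPicPul1987}. It writes the density \eqref{e:gibbs} as
an average over a Gaussian field, replaces the $N$ spatial integrals
one after the other, evaluates the resulting infinite product, and
controls the random self-energy by a concentration lemma. The error is
then divided by a main term which is exponentially small in
$G_{m,\epsilon}(0,0)$, and this forces the logarithmic condition. None
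of these steps is needed here.

For Riesz gases with a locally square integrable kernel, uniform
bounds on the partition function have recently been proved in
\cite{DueJab2026} at high temperature and in
\cite{DelGvaRos2026,WanZha2026} at all positive temperatures.
The paper \cite{DelGvaRos2026} deduces an equilibrium central limit
theorem, and announces a quantitative one in a companion work that we
have not seen. These results concern identical particles and
correspond to $m>1$. Outside the square integrable range the
partition function diverges \cite{DueJab2026,DelGvaRos2026}.

\subsection{Origin of the method}

Our tools are known. Removing one particle is the cavity method
\cite{Tal2011}. Deriving a differential equation for the
characteristic function is Tikhomirov's form \cite{Tik1980} of Stein's
method \cite{Ste1972}. Stein's method has been applied to mean field
spin systems, through the conditional law of one spin, in
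\cite{ChaSha2011,EicLow2010,LeeDebMuk2025}. Our auxiliary function
plays the role of the inverse of the master operator for
$\beta$-ensembles, see \cite{HarLam2019,LamLedWeb2017}. The lower
bounds on the partition function (by Jensen's inequality) and on the
energy (by restoring the diagonal terms) are standard. What we add is
the way these are combined, in Lemma~\ref{l:cavity} and in the
identity \eqref{e:identity}.

\section{Main results}\label{s:main}

In the three theorems below $m<2$ and $\beta>0$ are fixed, the vortices
$z_1,\dots,z_N$ have law $\mu_{\beta,\epsilon}^N$, and
$\epsilon=\epsilon(N)$ satisfies
\begin{equation}\label{e:rate}
  \epsilon\longrightarrow0,\qquad
  N\epsilon^{2(2-m)}\longrightarrow\infty .
\end{equation}
This holds whenever $\epsilon\to0$ and
$\epsilon\geq C(\log N)^{-2/(2-m)}$, with any $C>0$. Hence our
statements contain Theorems 3.1, 3.2 and 3.4 of \cite{GelRom2018}.

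\begin{theorem}[Propagation of chaos]\label{t:chaos}
  For every $k\geq1$ the law of $(z_1,\dots,z_k)$ converges to
  $\pi^{\otimes k}$. For large $N$ their total variation distance is at
  most $Ck(N\epsilon^{2-m})^{-1/2}$, where $C$ depends only on $m$,
  $\beta$ and $M$.
\end{theorem}

Next, let $\eta_N=\frac1N\sum_{j=1}^N\delta_{z_j}$ be the empirical
measure of the vortices.

\begin{theorem}[Law of large numbers]\label{t:lln}
  The measures $\eta_N$ converge weakly to $\pi$, in probability.
\end{theorem}

The main result concerns the fluctuations
$\zeta_N=\sqrt N(\eta_N-\pi)$. Let $\Gs=(-\Delta)^{-m/2}$ be the
operator with kernel $G_m$, acting on the variable $x$, and let $\Es$ be
the operator on $L^2(\pi)$ with kernel $\gamma\gamma'G_m(x,x')$.

\begin{theorem}[Central limit theorem]\label{t:clt}
  The fluctuations $\zeta_N$ are asymptotically Gaussian, with
  covariance $I-\beta(I+\beta\Gamma\Gs)^{-1}\Es$ on mean zero
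  functions. That is, for every real $\psi\in L^2(\pi)$ the random
  variable $\scalar{\psi,\zeta_N}$ converges in law to a centred
  Gaussian variable with variance
  \begin{equation}\label{e:variance}
    \sigma_\infty(\psi)^2
      =\|\psi-\pi(\psi)\|^2
       -\beta\sum_{k\geq1}
        \frac{\pi(\gamma e_k\psi)^2}{\lambda_k^{m/2}+\beta\Gamma}.
  \end{equation}
\end{theorem}

The two descriptions of the covariance agree, because
$\Es\psi=\sum_k\lambda_k^{-m/2}\pi(\gamma e_k\psi)\,\gamma e_k$ and
$\Gs(\gamma e_k)=\lambda_k^{-m/2}\gamma e_k$. For $m<0$ these operators
are unbounded, and the covariance is to be read as
\eqref{e:variance}.

\begin{remark}
  For $\psi(\gamma,x)=\gamma\phi(x)$ with $\ell(\phi)=0$, the variance
  \eqref{e:variance} equals
  $\Gamma\,\ell\bigl(\phi\,(I+\beta\Gamma\Gs)^{-1}\phi\bigr)$. This is
  the Gaussian law found in \cite{GelRom2018} for the fluctuations of
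  the scalar $\frac1N\sum_j\gamma_j\delta_{x_j}$. We do not discuss
  the variant with prescribed intensities outlined in a remark of that
  paper.
\end{remark}

\begin{remark}\label{r:better}
  If $0\leq m<2$, the three theorems remain true when the second
  condition in \eqref{e:rate} is weakened to
  $N\epsilon^{2-m}\to\infty$; see Section~\ref{s:better}. For SQG this
  says that the smoothing length $\sqrt\epsilon$ is large compared with
  the typical spacing $N^{-1/2}$ of the vortices.
\end{remark}

\section{Proofs of the main results}\label{s:proofs}

We begin with the one estimate common to all three proofs. Write the
pair interaction as a scalar product of square summable sequences,
\[
  W(z,z')=\beta\gamma\gamma'G_{m,\epsilon}(x,x')=\Phi(z)\cdot\Phi(z'),
  \qquad
  \Phi(z)=\bigl(\sqrt{\beta g_k^\epsilon}\,\gamma e_k(x)\bigr)_{k\geq1},
\]
and set
\[
  \kappa=1+\beta M^2\sum_{k\geq1}g_k^\epsilon,
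  \qquad\delta=\frac\kappa{\sqrt N}.
\]
Each $e_k$ has mean zero, and $G_{m,\epsilon}(x,x)=\sum_kg_k^\epsilon$
by translation invariance. Hence
\begin{equation}\label{e:kernel}
  \pi\bigl(W(\cdot,z)\bigr)=0,\qquad |\Phi(z)|^2\leq\kappa
  \qquad\text{for all }z.
\end{equation}
Since $\lambda_k$ is comparable to $k$ and $m<2$, comparison with an
integral gives $\kappa\leq C\epsilon^{-(2-m)/2}$, with
$C=C(m,\beta,M)$. So \eqref{e:rate} implies
\begin{equation}\label{e:small}
  \delta\leq\frac{\kappa^2}{\sqrt N}\longrightarrow0,
\end{equation}
and from now on we assume $N\geq2$ and $\delta\leq1$.

For $1\leq n\leq N$ consider the system of the first $n$ vortices, with
the coupling constant $1/N$ unchanged:
\[
  \mu_n=\frac1{Z_n}\exp\Bigl(-\frac1N\sum_{i<j\leq n}W(z_i,z_j)\Bigr)
        \pi^{\otimes n}.
\]
Here $Z_n$ is the normalizing constant, so that $Z_1=1$ and
$\mu_N=\mu_{\beta,\epsilon}^N$. Expectation under $\mu_n$ is denoted by
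$\E_n$. Define the following functions of $z_1,\dots,z_n$:
\[
  h_n(z)=\frac1N\sum_{j\leq n}W(z,z_j),\qquad
  \xi_n=\frac1{\sqrt{\kappa N}}\Bigl|\sum_{j\leq n}\Phi(z_j)\Bigr|.
\]

\begin{lemma}\label{l:cavity}
  For $1\leq n<N$ there is a constant $c_n\in(0,1]$ such that
  \begin{equation}\label{e:cavity}
    \mu_{n+1}=c_n\,\e^{-h_n(z_{n+1})}\,\mu_n\otimes\pi.
  \end{equation}
  Moreover,
  \begin{equation}\label{e:field}
    \pi(h_n)=0,\qquad \sup_z|h_n(z)|\leq\delta\xi_n,\qquad
    \E_n\bigl[\e^{\xi_n^2/2}\bigr]\leq\e^{1/2}.
  \end{equation}
\end{lemma}

\begin{proof}
  The first two claims in \eqref{e:field} follow from
  \eqref{e:kernel} and the Cauchy--Schwarz inequality. Formula
  \eqref{e:cavity} holds by definition with $c_n=Z_n/Z_{n+1}$, and
  Jensen's inequality gives
  \[
    Z_{n+1}/Z_n=\E_n\bigl[\pi(\e^{-h_n})\bigr]
      \geq\E_n\bigl[\e^{-\pi(h_n)}\bigr]=1.
  \]
  Thus $c_n\leq1$, and $Z_n\geq1$ for every $n$. Finally,
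  \[
    \frac1N\sum_{i<j\leq n}W(z_i,z_j)
      =\frac\kappa2\xi_n^2-\frac1{2N}\sum_{j\leq n}|\Phi(z_j)|^2
      \geq\frac\kappa2(\xi_n^2-1).
  \]
  The density of $\mu_n$ with respect to $\pi^{\otimes n}$ is therefore
  at most $\e^{-\kappa(\xi_n^2-1)/2}$, whence
  $\E_n[\e^{\kappa(\xi_n^2-1)/2}]\leq1$. As $\kappa\geq1$, Jensen's
  inequality yields $\E_n[\e^{(\xi_n^2-1)/2}]\leq1$.
\end{proof}

In particular, for any polynomial $P$, the expectation
$\E_n[P(\xi_n)\e^{\xi_n}]$ is bounded by a constant depending only on
$P$. The letter $C_0$ will stand for absolute constants of this kind.

\subsection{Proof of Theorem~\ref{t:chaos}}

By Lemma~\ref{l:cavity} and $\delta\leq1$,
\[
  \TV(\mu_{n+1},\mu_n\otimes\pi)
    =\E_n\bigl[\pi\bigl((c_n\e^{-h_n}-1)_+\bigr)\bigr]
    \leq\E_n\bigl[\e^{\delta\xi_n}-1\bigr]
    \leq\delta\,\E_n\bigl[\e^{\xi_n}\bigr]\leq C_0\delta.
\]
Using this for $n=N-k,\dots,N-1$ we get
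$\TV(\mu_N,\mu_{N-k}\otimes\pi^{\otimes k})\leq C_0k\delta$. So the law
of the last $k$ vortices is within $C_0k\delta$ of $\pi^{\otimes k}$.
By exchangeability the same is true of the first $k$, and
$\delta\leq C(N\epsilon^{2-m})^{-1/2}\to0$.\qed

\subsection{Law of large numbers}

If $\psi$ is continuous and $\pi(\psi)=0$, exchangeability and
Theorem~\ref{t:chaos} give
\[
  \E_N\bigl[\eta_N(\psi)^2\bigr]
    =\tfrac1N\E_N\bigl[\psi(z_1)^2\bigr]
     +\tfrac{N-1}N\E_N\bigl[\psi(z_1)\psi(z_2)\bigr]\longrightarrow0.
\]
On the compact space $K_\nu\times\Torus$ weak convergence is metrized
by countably many continuous test functions, so Theorem~\ref{t:lln}
follows.\qed

\subsection{Central limit theorem}

We also write $W$ for the integral operator on $L^2(\pi)$ with kernel
$W$. It is bounded, symmetric and non-negative. Given a real
$\psi\in L^2(\pi)$ with $\pi(\psi)=0$, we can therefore define $f$ and
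$\sigma_N^2$ by
\begin{equation}\label{e:f}
  f+\tfrac{N-1}NWf=\psi,\qquad \sigma_N^2=\pi(f\psi).
\end{equation}
Then $\|f\|\leq\|\psi\|$ and $\sigma_N^2\geq0$. Also $\pi(f)=0$, because
$\pi(Wf)=0$ by \eqref{e:kernel}.

\begin{proposition}\label{p:clt}
  Let $S=N^{-1/2}\sum_{j\leq N}\psi(z_j)$ and
  $\omega_N=\min(|\psi|,\psi^2/\sqrt N)$. If $\|\psi\|\leq\sqrt N$, then
  \[
    \bigl|\E_N[\e^{\im S}]-\e^{-\sigma_N^2/2}\bigr|
      \leq C_0\|\psi\|\Bigl(\|\omega_N\|+\frac{\kappa^2}{\sqrt N}\Bigr).
  \]
\end{proposition}

\begin{proof}
  Let $\varphi(t)=\E_N[\e^{\im tS}]$ for $t\in[0,1]$. This function is
  $C^1$, since $\mu_N$ has a bounded density. Write $h=h_{N-1}$,
  $\xi=\xi_{N-1}$ and $S'=S-\psi(z_N)/\sqrt N$, and set
  \[
    w(z)=\frac{\im t\psi(z)}{\sqrt N}-h(z),\qquad R=\e^w-1-w.
  \]
  All of these depend on the vortices only through
  $z_1,\dots,z_{N-1}$, and $\pi(w)=0$.

  \emph{The identity.} We have
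  $\pi(fh)=\frac1N\sum_{j<N}Wf(z_j)$, and $S$ is a symmetric function
  of the vortices. By exchangeability and \eqref{e:f},
  \[
    \E_N\bigl[S\e^{\im tS}\bigr]
      =\sqrt N\,\E_N\bigl[\psi(z_N)\e^{\im tS}\bigr]
      =\sqrt N\,\E_N\bigl[\bigl(f(z_N)+\pi(fh)\bigr)\e^{\im tS}\bigr].
  \]
  Since $\pi(fw)=\im t\sigma_N^2/\sqrt N-\pi(fh)$, it follows that
  \[
    \varphi'(t)+t\sigma_N^2\varphi(t)
      =\im\,\E_N\bigl[(S-\im t\sigma_N^2)\e^{\im tS}\bigr]
      =\im\sqrt N\,\E_N\bigl[\bigl(f(z_N)-\pi(fw)\bigr)\e^{\im tS}\bigr].
  \]
  We now integrate out $z_N$ by \eqref{e:cavity}, noting that
  $\e^{\im tS}\e^{-h(z_N)}=\e^{\im tS'}\e^{w(z_N)}$. The integral over
  $z_N$ is $\pi\bigl((f-\pi(fw))\e^w\bigr)$. In it $\e^w$ may be
  replaced by $R$, because $\pi(f)=\pi(w)=0$ gives
  \[
    \pi\bigl((f-\pi(fw))(1+w)\bigr)=\pi(fw)-\pi(fw)=0.
  \]
  We arrive at
  \begin{equation}\label{e:identity}
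    \varphi'(t)+t\sigma_N^2\varphi(t)
      =\im\,c_{N-1}\sqrt N\,
       \E_{N-1}\Bigl[\e^{\im tS'}\pi\bigl((f-\pi(fw))R\bigr)\Bigr].
  \end{equation}

  \emph{The remainder.} As $|\operatorname{Re}w|=|h|\leq\xi$, Taylor's
  formula gives $|R|\leq2\e^\xi\min(|w|,|w|^2)$. The function
  $y\mapsto\min(\sqrt y,y)$ is concave and vanishes at $0$, so it is
  subadditive. Applying it to $|w|^2=t^2\psi^2/N+h^2$ we find
  \begin{equation}\label{e:remainder}
    \sqrt N\,|R|\leq2\e^\xi\bigl(\omega_N+\sqrt N\,h^2\bigr)
      \leq2\e^\xi\Bigl(\omega_N+\frac{\kappa^2}{\sqrt N}\,\xi^2\Bigr).
  \end{equation}
  Moreover $\|w\|\leq1+\xi$, so $\|f-\pi(fw)\|\leq(2+\xi)\|\psi\|$. We
  use the Cauchy--Schwarz inequality in $L^2(\pi)$, and then
  Lemma~\ref{l:cavity}, to deduce from \eqref{e:identity} that
  \[
    \bigl|\varphi'(t)+t\sigma_N^2\varphi(t)\bigr|
      \leq C_0\|\psi\|\Bigl(\|\omega_N\|+\frac{\kappa^2}{\sqrt N}\Bigr),
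    \qquad t\in[0,1].
  \]
  This proves the proposition, since $\sigma_N^2\geq0$ and
  \[
    \varphi(1)-\e^{-\sigma_N^2/2}
      =\int_0^1\e^{-\sigma_N^2(1-t^2)/2}
       \bigl(\varphi'(t)+t\sigma_N^2\varphi(t)\bigr)\,dt.\qedhere
  \]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:clt}]
  Adding a constant to $\psi$ changes neither $\scalar{\psi,\zeta_N}$
  nor \eqref{e:variance}, so we may assume $\pi(\psi)=0$. Then
  $\scalar{\psi,\zeta_N}=S$. The bound in Proposition~\ref{p:clt} tends
  to zero, by \eqref{e:small} and because $\|\omega_N\|\to0$ by
  dominated convergence.

  It remains to find the limit of $\sigma_N^2$. If $\Gamma=0$, then
  $W=0$ and $\sigma_N^2=\|\psi\|^2=\sigma_\infty(\psi)^2$. Otherwise the
  functions $v_k=\gamma e_k/\sqrt\Gamma$ are orthonormal in $L^2(\pi)$,
  and $W=\sum_k\beta\Gamma g_k^\epsilon\,v_k\otimes v_k$. Hence
  \[
    \sigma_N^2=\|\psi\|^2-\sum_{k\geq1}\frac{b_k}{1+b_k}\,\pi(v_k\psi)^2,
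    \qquad b_k=\tfrac{N-1}N\beta\Gamma g_k^\epsilon.
  \]
  For each $k$ we have $b_k\to\beta\Gamma\lambda_k^{-m/2}$, and
  $\sum_k\pi(v_k\psi)^2\leq\|\psi\|^2$. By dominated convergence,
  $\sigma_N^2\to\sigma_\infty(\psi)^2$. Thus
  $\E_N[\e^{\im\scalar{\psi,\zeta_N}}]\to\e^{-\sigma_\infty(\psi)^2/2}$.
  The same holds for every real multiple of $\psi$, and L\'evy's
  continuity theorem ends the proof.
\end{proof}

\subsection{A faster regularization}\label{s:better}

The theorems are now proved, and this last section only justifies
Remark~\ref{r:better}. Let $0\leq m<2$ and
$N\epsilon^{2-m}\to\infty$. Then $\delta\to0$, which is all that was
used for Theorems~\ref{t:chaos} and~\ref{t:lln}. For
Theorem~\ref{t:clt} it is enough to replace $\kappa^2/\sqrt N$ by a
constant multiple of $\delta$ in Proposition~\ref{p:clt}.

To do so, keep the term $h^2$ in \eqref{e:remainder}. Since $f$ is not
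random and $|f-\pi(fw)|\leq(|f|+\|\psi\|)(1+\xi)$, this term
contributes to the modulus of \eqref{e:identity} at most
\[
  4\|\psi\|\sqrt N\,\sup_z\E_{N-1}\bigl[(1+\xi)\e^\xi h(z)^2\bigr].
\]
Write $h(\gamma,x)=\gamma u(x)$, where
$u=\frac1N\sum_k\sqrt{\beta g_k^\epsilon}\,e_k\sum_{j<N}\Phi_k(z_j)$.
As $m\geq0$ we have $g_k^\epsilon\leq\lambda_1^{-m/2}$, so
$\ell(u^2)\leq\beta\lambda_1^{-m/2}\kappa\,\xi^2/N$. A common
translation of all positions preserves $\mu_{N-1}$ and $\xi$, and
translates $u$. Therefore $\E_{N-1}[(1+\xi)\e^\xi u(x)^2]$ does not
depend on $x$. It equals its average over $x$, which is at most
$C_0\beta\lambda_1^{-m/2}\kappa/N$. The contribution above is then at
most $4C_0M^2\beta\lambda_1^{-m/2}\|\psi\|\,\delta$, as required.\qed

\begin{thebibliography}{CLMP92}

\bibitem[BAB90]{BenBru1990}
G.~Ben~Arous and M.~Brunaud, \emph{M\'ethode de Laplace: \'etude
variationnelle des fluctuations de diffusions de type ``champ moyen''},
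Stochastics Stochastics Rep. \textbf{31} (1990), 79--144.

\bibitem[BPP87]{BenPicPul1987}
G.~Benfatto, P.~Picco, and M.~Pulvirenti, \emph{On the invariant
measures for the two-dimensional Euler flow}, J. Stat. Phys.
\textbf{46} (1987), 729--742.

\bibitem[BG99]{BodGui1999}
T.~Bodineau and A.~Guionnet, \emph{About the stationary states of
vortex systems}, Ann. Inst. H. Poincar\'e Probab. Statist. \textbf{35}
(1999), 205--237.

\bibitem[CLMP92]{CagLioMarPul1992}
E.~Caglioti, P.-L. Lions, C.~Marchioro, and M.~Pulvirenti, \emph{A
special class of stationary flows for two-dimensional Euler equations:
a statistical mechanics description}, Comm. Math. Phys. \textbf{143}
(1992), 501--525.

\bibitem[CS11]{ChaSha2011}
S.~Chatterjee and Q.-M. Shao, \emph{Nonnormal approximation by Stein's
method of exchangeable pairs with application to the Curie--Weiss
model}, Ann. Appl. Probab. \textbf{21} (2011), 464--483.

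\bibitem[DGR26]{DelGvaRos2026}
M.~G. Delgadino, R.~Gvalani, and M.~Rosenzweig, \emph{Sharp mean-field
estimates for diffusive log/Riesz gases in the Hilbert--Schmidt
regime}, arXiv:2609.02743.

\bibitem[DJ26]{DueJab2026}
M.~Duerinckx and P.-E. Jabin, \emph{Singular mean-field limits for
fluctuations around equilibrium}, arXiv:2605.28979.

\bibitem[EL10]{EicLow2010}
P.~Eichelsbacher and M.~L\"owe, \emph{Stein's method for dependent
random variables occurring in statistical mechanics}, Electron. J.
Probab. \textbf{15} (2010), 962--988.

\bibitem[GR18]{GelRom2018}
C.~Geldhauser and M.~Romito, \emph{Limit theorems and fluctuations for
point vortices of generalized Euler equations}, arXiv:1810.12706
(version of October 2018).

\bibitem[Gro26]{Gro2026}
F.~Grotto, \emph{Fluctuations of point vortex ensembles at small
negative inverse temperature}, arXiv:2606.22656.

\bibitem[GR20]{GroRom2020}
F.~Grotto and M.~Romito, \emph{A central limit theorem for Gibbsian
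invariant measures of 2D Euler equations}, Comm. Math. Phys.
\textbf{376} (2020), 2197--2228.

\bibitem[HL19]{HarLam2019}
A.~Hardy and G.~Lambert, \emph{CLT for circular beta-ensembles at high
temperature}, arXiv:1909.01142.

\bibitem[LLW17]{LamLedWeb2017}
G.~Lambert, M.~Ledoux, and C.~Webb, \emph{Quantitative normal
approximation of linear statistics of $\beta$-ensembles},
arXiv:1706.10251.

\bibitem[LDM25]{LeeDebMuk2025}
S.~Lee, N.~Deb, and S.~Mukherjee, \emph{Fluctuations in random field
Ising models}, arXiv:2503.21152.

\bibitem[Ste72]{Ste1972}
C.~Stein, \emph{A bound for the error in the normal approximation to
the distribution of a sum of dependent random variables}, Proc. Sixth
Berkeley Symp. Math. Statist. Probab., vol.~II, 1972, pp.~583--602.

\bibitem[Tal11]{Tal2011}
M.~Talagrand, \emph{Mean field models for spin glasses. Volume I},
Springer, 2011.

\bibitem[Tik80]{Tik1980}
A.~N. Tikhomirov, \emph{On the convergence rate in the central limit
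theorem for weakly dependent random variables}, Theory Probab. Appl.
\textbf{25} (1980), 790--809.

\bibitem[WZ26]{WanZha2026}
Z.~Wang and X.~Zhao, \emph{Uniform partition-function estimates for
Coulomb modulated energy at all positive temperatures},
arXiv:2609.00867.

\end{thebibliography}
\end{document}
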